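\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\kk}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\xx}{\mathcal X}
\newcommand{\hh}{\mathcal H}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of Frobenius nonclassical curves]{A classification of Frobenius nonclassical plane curves for linear systems of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s\ge1$, we classify the plane curves, with arbitrary singularities, that are $\fq$-Frobenius nonclassical with respect to the curves of degree $s$, provided that the characteristic exceeds $\max\{s^2,s(s+3)/2\}$ and the degree is at most $q\exp(-C_s\sqrt{\log q})$. Such a curve is either nonclassical with respect to the curves of degree $s-1$, or a component of a curve $T(x,x^r,\dots,x^{r^{n-1}})=0$, where $q=r^n$ and $T$ is a Hermitian form of degree at most $s^{2n-1}$ in each argument. For $s\ge2$ the range of degrees is optimal up to the value of $C_s$. In the same range, and in every characteristic, these equations account for all curves of large degree $d$ whose number of rational points is comparable to $dq$.
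\end{abstract}

\maketitle

\section{Introduction}

Let $\fq$ be the field with $q=p^h$ elements, and let $\xx$ be a geometrically irreducible plane curve of degree $d$ and genus $g$ over $\fq$. The nonsingular model of $\xx$ has at most $q+1+2g\sqrt q$ rational points, by the Hasse--Weil theorem. When the degree is large, the method of St\"ohr and Voloch \cite{SV} often does much better. The curves of degree $s<d$ cut out a linear series $\D_s$ of dimension $M=s(s+3)/2$, and \cite[Theorem 2.13]{SV} bounds the number of points by
\begin{equation}\label{SV}
\frac{(\nu_1+\dots+\nu_{M-1})(2g-2)+sd(q+M)}{M},
\end{equation}
where $\nu_0<\dots<\nu_{M-1}$ are the $\fq$-Frobenius orders of $\D_s$. Usually $\nu_i=i$ for all $i$. The exceptions are called \emph{$\fq$-Frobenius nonclassical} with respect to $\D_s$. They are the obstacle to using \eqref{SV}, and they include many of the curves with the most points. One would therefore like to know all of them.

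Hefez and Voloch \cite{HV} began the general study of the case $s=1$. The classification results in the literature concern equations of prescribed shapes. Garcia and Voloch \cite{GV2} treated Fermat curves for $s\le2$, and Arakelian and Borges \cite{AB2} did so for $s=3$. For $s=1$, curves with separated variables are understood through the work of Borges \cite{Bo} and of Borges and Reis \cite{BR}. In the paper \cite{AB}, which is our starting point, Arakelian and Borges found Frobenius nonclassical curves of the form $G(x^m,y^m,z^m)=0$, $\deg G=s$, for every $s$, and determined the smooth ones of this form for $s=2$. Arakelian and Rodrigues \cite{AR} recently settled two more families for $s=2$, and Arakelian and Speziali \cite{AS} gave constructions from Frobenius nonclassical hypersurfaces.

Here we assume nothing about the equation or the singularities of $\xx$, and $s$ is arbitrary. We assume instead that
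\begin{equation}\label{range}
s<d\le \frac{q}{(2s)^{C\lambda}},\qquad
\lambda=\lambda(s):=\min\Bigl\{h,\ \sqrt{\tfrac{\log q}{\log 2s}}\Bigr\},
\end{equation}
where $C$ is an absolute constant. For fixed $s$ and $h$, this allows degrees up to a constant multiple of $q$. For fixed $s$ and arbitrary $h$, it allows degrees up to $q\exp(-C_s\sqrt{\log q})=q^{1-o(1)}$.

Let $p>\max\{s^2,M\}$. A curve that is nonclassical for $\D_{s-1}$ is Frobenius nonclassical for $\D_s$ over every finite field of definition. Our main result, Theorem \ref{main}, determines all the other Frobenius nonclassical curves in the range \eqref{range}. They are the components, through a nonsingular rational point, of the curves
\[
T(x,x^r,\dots,x^{r^{n-1}})=0,\qquad q=r^n,
\]
where $T$ has a cyclic Hermitian symmetry, has degree at most $s^{2n-1}$ in each argument, and splits into curves of degree $s$ when all arguments but one are fixed. In particular, such a curve is always attached to a subfield $\F_r$, and its degree is close to $q/r$. The same description holds, in every characteristic, for curves with at least a fixed multiple of $dq$ points (Corollary \ref{many}).

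The shape of \eqref{range} is forced by the problem. For every $s\ge2$ we construct Frobenius nonclassical curves of degree about $q/s^{h-1}$ that are not of the above kind. They show that \eqref{range} is optimal up to the value of $C$. We do not classify the curves beyond this range.

The proof studies polynomials in several Frobenius powers $x^{p^\sigma}$ that vanish on $\xx(\fq)$. The failure of $T$ to split into curves of degree $s$ always produces a new exponent $\sigma$. A dimension count limits the number of exponents, and they end up forming a subgroup of $\Z/h\Z$, which gives the subfield.

Section 2 collects facts on osculating curves and heights. Section 3 constructs the curves and states the main results. Section 4 estimates the number of rational points, which is needed in Section 5 to find the form $T$. Section 6 bounds the degree of $T$ and completes the proofs, and Section 7 shows that the range is optimal. The appendix contains a lemma from commutative algebra.

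\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $\kk$ is an algebraic closure of $\fq$.
\item $\xx$ is a geometrically irreducible projective plane curve over $\fq$ of degree $d>s$, with affine equation $F=0$. We write $N_q(\xx)=\#\xx(\fq)$.
\item $K=\kk(\xx)$, and $\xi=(u,v)\in K^2$ is the generic point of $\xx$.
\item $w=(w_1,w_2)$ is a pair of indeterminates.
\item For a power $\rho$ of $p$, the point $x^\rho$ is obtained by raising the coordinates of $x$ to the power $\rho$, and the polynomial $G^{(\rho)}$ by doing so to the coefficients of $G$.
\item $D^{(j)}$ is the $j$-th Hasse derivative with respect to the first coordinate.
\item $\kappa$ denotes a power of $2s$ whose exponent is a sufficiently large absolute constant. The exponent may change from one occurrence to the next.
\end{itemize}

\section{Preliminaries}

We may assume that $u$ is separating. Put $\xi(t)=\sum_j (D^{(j)}\xi)t^j$. The \emph{contact} of $A\in\overline K[w]$ is $\ord_tA(\xi(t))$, the intersection multiplicity of $A=0$ and $\xx$ at $\xi$. We recall some facts from \cite[Sections 1 and 2]{SV}.

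The contacts of the nonzero polynomials of degree at most $s$ are the $\D_s$-orders $0=\epsilon_0<\dots<\epsilon_M$. The curve is classical with respect to $\D_s$ if $\epsilon_M=M$; every curve is classical with respect to $\D_0$. By \cite[Corollary 1.9]{SV}, the orders smaller than $p$ form an initial segment of the integers. Up to a scalar, one polynomial $H\in K[w]$ of degree at most $s$ has contact $\epsilon_M$. It defines the \emph{$s$-osculating curve}, and
\begin{equation}\label{det}
H(w)=\det\bigl(\phi(w),D^{(\epsilon_0)}\phi(\xi),\dots,D^{(\epsilon_{M-1})}\phi(\xi)\bigr),
\end{equation}
where $\phi$ is the vector of monomials of degree at most $s$. Finally, $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_s$ if and only if some nonzero $A\in K[w]$ of degree at most $s$ has contact at least $M$ and satisfies $A(\xi^q)=0$.

\begin{defn}
The curve $\xx$ has \emph{level $s$} if $H$ is absolutely irreducible of degree $s$ and $H(\xi^q)=0$.
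\end{defn}

We write $\sum_P$ for the sum over the places of a finite extension $K'$ of $K$, divided by $[K':K]$. The height of a nonzero vector $(z_i)$ over $K'$ is $-\sum_P\min_i\ord_Pz_i$. The height of a polynomial is that of its vector of coefficients, and the height of an element $z$ is that of $(1,z)$. A vector of polynomials of degree at most $e$ over $\kk$, evaluated at $\xi$, has height at most $de$. Gauss's lemma, the resultant and Cramer's rule give the following.
\begin{enumerate}
\item[(2.i)] $\hgt(AB)=\hgt A+\hgt B$.
\item[(2.ii)] If $A,B\in\overline K[w]$ are coprime, each coordinate of a common zero has height at most $\deg A\cdot\hgt B+\deg B\cdot\hgt A$.
\item[(2.iii)] A homogeneous system of $m$ linear equations whose matrix has height $\eta$ has a basis of solutions of height at most $m\eta$.
\end{enumerate}

\begin{lem}\label{hasse}
Let $G$ and $A$ be polynomials in $(u,v)$ and in further groups of variables, with $G$ irreducible and $G_v\ne0$. Compute $D^{(j)}$ on $G=0$, keeping the further variables constant. Then $G_v^{2j}D^{(j)}A$ is represented by a polynomial of degree at most $\deg A+2j\deg G$ in each group of variables.
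\end{lem}
\begin{proof}
Write the formal solution of $G=0$ as $(u+G_v^2z,\ v+G_vy(z))$. If $G_{il}$ are the Taylor coefficients of $G$, then
\[
y=-G_uz-\sum_{i+l\ge2}G_v^{2i+l-2}G_{il}\,z^iy^l .
\]
By induction, the coefficient of $z^j$ in $y$ has degree at most $(2j-1)\deg G$. Now expand $A$ in powers of $z$.
\end{proof}

The use of B\'ezout's theorem in the next three results follows \cite[Lemma 3.2]{AB}.

\begin{lem}\label{height}
If $H$ is absolutely irreducible of degree $s$, then $\epsilon_{M-1}\le s^2$ and $\hgt H\le\kappa d^2$.
\end{lem}
\begin{proof}
A curve of degree at most $s$ with contact $\epsilon_{M-1}$ has no component in common with $H=0$, and meets it at $\xi$ with multiplicity at least $\epsilon_{M-1}$. This gives the first bound. The second follows from \eqref{det} and Lemma \ref{hasse}.
\end{proof}

\begin{prop}\label{reduce}
Let $p>\max\{s^2,M\}$. Then $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_s$ if and only if it is nonclassical with respect to $\D_{s-1}$ or has level $s$.
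\end{prop}
\begin{proof}
A curve of level $s$ is clearly Frobenius nonclassical. If $\xx$ is nonclassical for $\D_{s-1}$, some polynomial of degree less than $s$ has contact at least $p>M$, and we multiply it by a line through $\xi^q$.

Conversely, let $\xx$ be classical for $\D_{s-1}$. For $t<s$ all $\D_t$-orders are less than $p$, so a polynomial of degree $t$ has contact at most $t(t+3)/2$. A product of factors of degrees $t$ and $s-t$ therefore has contact at most $M-t(s-t)$. Hence $H$ is absolutely irreducible of degree $s$. By Lemma \ref{height}, $\epsilon_{M-1}<p$, so $\epsilon_{M-1}=M-1$. Thus only the multiples of $H$ have contact at least $M$, and Frobenius nonclassicality means $H(\xi^q)=0$.
\end{proof}

\begin{lem}\label{insep}
Let $A\in K[w]$ be irreducible over $K$, of degree $s$, with a coefficient equal to $1$. Suppose that $A(\xi)=A(\xi^q)=0$ and $\hgt A\le\eta d^2$, where $\eta\ge1$. Then $A\in K^{\rho}[w]$ for a power $\rho\ge q/(\kappa\eta d)$ of $p$. If $\rho>s^2$, then $A=0$ is the $s$-osculating curve, it is nonsingular at $\xi$, and $\xx$ has level $s$.
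\end{lem}
\begin{proof}
As $d>s$, the coefficients of $A$ are not all constant. Take $\rho$ maximal with $A\in K^\rho[w]$. For the bound we may assume $\rho<q$. The derivation $\partial(z^\rho)=(dz/du)^\rho$ of $K^\rho$ kills $\xi^q$, so $(\partial A)(\xi^q)=0$. The polynomial $\partial A$ is nonzero and not proportional to $A$, hence coprime to it. Since $\hgt(dz/du)\le2\hgt z+d^2$, its height is at most $\kappa\eta\rho d^2$. By (2.ii), $qd\le\hgt u^q+\hgt v^q\le\kappa\eta\rho d^2$.

Let $\rho>s^2$. The point $\xi$ has degree $\rho$ over $K^\rho$. By B\'ezout's theorem, $A$ divides every polynomial over $K^\rho$ of degree at most $s$ that vanishes at $\xi$. As $A$ is not a $p$-th power, it has a nonzero partial derivative, and this does not vanish at $\xi$. An irreducible curve with a nonsingular rational point is absolutely irreducible. Finally, $A$ has contact at least $\rho>s^2$. So does $H$, and B\'ezout's theorem shows that $A$ and $H$ are proportional.
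\end{proof}

\section{$\fq$-Frobenius nonclassical curves}

\begin{defn}
Let $q=r^n$ with $n\ge2$. A \emph{Hermitian form of degree $a$} for $\fq/\F_r$ is an absolutely irreducible polynomial $T(x_0,\dots,x_{n-1})$ over $\fq$, homogeneous of degree $a$ in each of the triples $x_i$, such that
\begin{equation}\label{herm}
T^{(r)}(x_1,\dots,x_{n-1},x_0)=T(x_0,x_1,\dots,x_{n-1}).
\end{equation}
It is \emph{$s$-ruled} if, for generic $x_1,\dots,x_{n-1}$, it is a product of distinct absolutely irreducible forms of degree $s$ in $x_0$. We attach to $T$ the plane curve
\[
\xx_T:\ T(x,x^r,\dots,x^{r^{n-1}})=0
\]
of degree $a(q-1)/(r-1)$. A \emph{principal component} of $\xx_T$ is a component that contains a nonsingular $\fq$-rational point of $\xx_T$.
\end{defn}

Condition \eqref{herm} says that $T=0$ is a hypersurface, defined over $\F_r$, in the Weil restriction of $\mathbb P^2$ from $\fq$ to $\F_r$. A principal component is geometrically irreducible and defined over $\fq$.

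\begin{exa}
Every Hermitian form of degree $1$ is $1$-ruled. For $n=2$ these forms give the Hermitian curve, and their analogues in one variable are the polynomials of Borges and Concei\c c\~ao \cite{BC}. The curves of \cite[Corollary 3.4]{AB} come from the $s$-ruled forms $G(x_0x_1\cdots x_{n-1})$, where $G$ has degree $s$ over $\F_r$ and the product is taken coordinatewise.

Forms of higher degree also occur. Let $p\nmid s$, and take a Hermitian form of degree $1$ with no zero coefficient. Its zero set has $s^{2n}$ distinct translates under the group of the covering $(\mathbb P^2)^n\to(\mathbb P^2)^n$ that raises all coordinates to the power $s$. Its image is therefore defined by an $s$-ruled form of degree $s^{2n-1}$.
\end{exa}

\begin{prop}\label{suff}
Let $T$ be an $s$-ruled Hermitian form for $\fq/\F_r$, with $r\ge M$. If $\xx$ is a principal component of $\xx_T$, then $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_s$.
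\end{prop}
\begin{proof}
Work in affine coordinates around a point $P\in\xx(\fq)$ at which $\xx_T$ is nonsingular. The gradient of $T$ with respect to $x_0$ is nonzero at $(P,P^r,\dots,P^{r^{n-1}})$. So the local ring of $T=0$ at this point is regular, hence factorial. The component of $T(w,x_1,\dots,x_{n-1})=0$ through its nonsingular point $x_0$ has degree $s$ and is defined over the field of fractions of this ring. We split it off by Gauss's lemma and substitute $x_i=\xi^{r^i}$. This gives
\[
T(w,\xi^r,\dots,\xi^{r^{n-1}})=A(w)B(w)
\]
over the local ring of $\xx$ at $P$, with $A\ne0$, $\deg A\le s$ and $B(\xi)$ a unit. Since $P^q=P$, the element $B(\xi^q)$ is also a unit. The left side has coefficients in $K^r$ and vanishes at $\xi$, so its contact is at least $r$. It vanishes at $\xi^q$ by \eqref{herm}. Hence $A$ has both properties.
\end{proof}

Our main theorem is the converse. In the three statements below, $C$ is a sufficiently large absolute constant. Their proofs are completed in Section 6.

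\begin{thm}\label{main}
Let $p>\max\{s^2,M\}$, and let $\xx$ be a geometrically irreducible plane curve over $\fq$ whose degree satisfies \eqref{range}. Then $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_s$ if and only if one of the following holds:
\begin{enumerate}
\item $\xx$ is nonclassical with respect to $\D_{s-1}$;
\item $q=r^n$ with $n\ge2$, and $\xx$ is a principal component of $\xx_T$ for an $s$-ruled Hermitian form $T$ for $\fq/\F_r$ of degree at most $s^{2n-1}$.
\end{enumerate}
\end{thm}

Condition (1) does not involve $q$. By \cite[Theorem 1]{GV1}, it means that there is a nontrivial relation $\sum_{i+j<s}z_{ij}^pu^iv^j=0$ with $z_{ij}\in K$. The arithmetic part of Theorem \ref{main} needs no restriction on $p$.

\begin{thm}\label{structure}
In any characteristic, a curve of level $s$ that satisfies \eqref{range} is as in Theorem \ref{main}(2). Moreover, $n\le\lambda$ and
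\[
(2^{13}s^2)^{-n}\,\frac qr\le d\le s^{2n-1}\,\frac{q-1}{r-1}.
\]
\end{thm}

\begin{cor}\label{many}
Let $m\ge1$ be an integer and let $p$ be arbitrary. If
\[
4m<d\le q/(2m)^{3C\lambda(m)}\qquad\text{and}\qquad N_q(\xx)\ge dq/m,
\]
then the conclusions of Theorem \ref{structure} hold for some $s\le4m$.
\end{cor}

For instance, if $h$ is prime and $p<2^h$, then $n=h>\lambda$ is impossible. So every curve in this range of degrees has fewer than $dq/m$ points. This applies to $q=2^h$, where the Frobenius orders in \eqref{SV} are hard to control.

\section{The number of rational points}

A smooth curve that is Frobenius nonclassical for lines has $d(q-d+2)$ rational points \cite{HV}. We need a substitute for curves of level $s$. The points $\xi$ and $\xi^q$ lie on a curve of small height, and they meet exactly at the rational points of $\xx$. The following is thus a function field version of Abouzaid's estimate for greatest common divisors on curves \cite{Ab}; see also \cite{Ha}.

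\begin{prop}\label{count}
If $\xx$ has level $s$, then $|N_q(\xx)-dq/s|\le\kappa d^{3/2}q^{1/2}$.
\end{prop}
\begin{proof}
A plane curve of degree $e$, over any extension of $\fq$, has at most $e(q+1)$ points over $\fq$. So we may assume $q/d\ge\kappa$. By Lemmas \ref{height} and \ref{insep}, $\hgt H\le\kappa d^2$ and $H=0$ is nonsingular at $\xi$. Some rational point lies neither on $\xx$, nor on $H=0$, nor on a line joining $\xi$ to a singular point of $H=0$. We move it to the point at infinity of the vertical lines. Then $u$ has degree $d$ and $v$ is integral over $\kk[u]$. After scaling $H$,
\[
H(u,v+w_2)=\prod_{i=1}^s(w_2-\theta_i),\qquad\theta_1=0 .
\]
Each polynomial $H_i(w)=H(u+w_1,v+\theta_i+w_2)$ is nonsingular at the origin. The $\theta_i$ and $H_i$ have height at most $\kappa d^2$. Put $(U,W)=\xi^q-\xi$, so that $H_i(U,W-\theta_i)=0$, and
\[
g_i=\sum_P\max\bigl\{0,\min\{\ord_PU,\ \ord_P(W-\theta_i)\}\bigr\}.
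\]
The number $g_1$ is the sum of the multiplicities of the affine rational points of $\xx$. Hence $|g_1-N_q(\xx)|\le d^2$.

We first bound $g_i$ from above. Let $m\ge2s$ and $\mu=s(m-s)$. The polynomials of degree at most $m$, modulo $H_i$, form a space of dimension greater than $\mu$. So there are $A$ of degree at most $m$, not divisible by $H_i$, and $B$ of degree less than $\mu$, such that $A-BH_i$ has no term of degree less than $\mu$. We scale $H_i$ to have a coefficient $1$. By (2.iii), we may assume that the coefficients of $A$ and $A-BH_i$, together with $1$, form a vector of height at most $\kappa m^2d^2$.

Take $m=\lfloor\sqrt{q/d}/\kappa\rfloor$. Since $\hgt U=qd$, (2.ii) shows that $z=A(U,W-\theta_i)$ is nonzero. We estimate $\ord_Pz$ by means of $A-BH_i$ at the common zeros of $U$ and $W-\theta_i$, and by means of $A$ elsewhere. From $\sum_P\ord_Pz=0$ we get $\mu g_i\le mqd+\kappa m^2d^2$. Therefore
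\begin{equation}\label{upper}
g_i\le qd/s+\kappa d^{3/2}q^{1/2}\qquad(1\le i\le s).
\end{equation}

Next, write $H_1=\prod_i(w_2-\theta_i)+w_1H'(w)$, and let $\pi_P\ge0$ be the largest pole order at $P$ of a coefficient of $H'$. If $\ord_PU>0$, then $W$ is regular at $P$, and so $\ord_PU\le\sum_i\ord_P(W-\theta_i)+\pi_P$. This remains true when each term of the sum is replaced by the contribution of $P$ to $g_i$. Summing over the zeros of $U$ gives $qd\le\sum_ig_i+\kappa d^2$. Together with \eqref{upper} for $i\ge2$, this gives the lower bound for $g_1$.
\end{proof}

The argument of St\"ohr and Voloch gives a converse.

\begin{prop}\label{conv}
There is an absolute constant $C_0$ with the following property. If $4m<d\le q/(2m)^{C_0}$ and $N_q(\xx)\ge dq/m$, then $\xx$ has level $s$ for some $s\le4m$.
\end{prop}
\begin{proof}
In this proof $\kappa$ is a power of $2m$. By (2.iii) and Lemma \ref{hasse}, some nonzero polynomial of degree at most $4m$ and height at most $\kappa d^2$ has contact at least $8m^2$. One of its $K$-irreducible factors $A$, of degree $s$ say, has contact at least $2ms$. By (2.i), $\hgt A\le\kappa d^2$. Scale $A$ to have a coefficient $1$, and let $\pi_P$ be the largest pole order of a coefficient at $P$.

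All but at most $d^2$ rational points $P$ are affine and satisfy $F_v(P)\ne0$. In the completed local ring at such a point, $\xi^q$ is the value of $\xi(t)$ at $t=u^q-u$. Hence $\ord_PA(\xi^q)\ge2ms-\pi_P$. If $A(\xi^q)\neq0$, it follows that $2ms(N_q(\xx)-d^2)\le sqd+\kappa d^2$, against the hypotheses. So $A(\xi^q)=0$, and Lemma \ref{insep} applies.
\end{proof}

\section{Construction of the Hermitian form}

In this section and the next, $\xx$ has level $s$ and satisfies \eqref{range}. This forces $\lambda\ge1$. We put
\[
\delta=\frac dq,\quad c=\frac1{4s},\quad \beta=\frac{512}{c^2}=2^{13}s^2,\quad k_0=\lfloor\lambda\rfloor+1,\quad\gamma=\beta^{k_0}\delta,
\]
and $c_k=c-4k\gamma$. As $C$ is large, we have the following; the last two items come from Proposition \ref{count} and Lemma \ref{insep}.
\begin{enumerate}
\item[(5.i)] $\gamma\le\kappa^{-k_0}$ and $\gamma^2<\delta/\kappa$. In particular, $c_k\ge c/2$ for $k\le k_0$.
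\item[(5.ii)] $\xx$ has at least $dq/(2s)$ affine rational points.
\item[(5.iii)] The ratios of the coefficients of $H$ lie in $K^{\rho_0}$, where $\rho_0\ge1/(\kappa\delta)$.
\end{enumerate}

Let $\Sigma$ be a nonempty subset of $\Z/h\Z$. For $\sigma\in\Sigma$, let $b_\sigma=p^\ell$, where $\ell$ is the least positive integer with $\sigma+\ell\in\Sigma$. Thus $\prod b_\sigma=q$. Let $R_\Sigma$ be the polynomial ring over $\kk$ in the pairs $x_\sigma=(u_\sigma,v_\sigma)$, $\sigma\in\Sigma$. We write $\deg_\sigma$ and $\nabla_\sigma$ for the degree and the gradient with respect to $x_\sigma$. The \emph{size} of $G\in R_\Sigma$ is
\[
\|G\|=\max_{\sigma\in\Sigma}\frac{\deg_\sigma G}{b_\sigma-1}.
\]
Let $I_\Sigma$ be the ideal of the points $(P^{p^\sigma})_{\sigma\in\Sigma}$, where $P$ runs over the affine rational points of $\xx$. We write $\nabla_\sigma G\in I_\Sigma$ when both partial derivatives lie in $I_\Sigma$.

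For $\Sigma\subset\Sigma'$, the \emph{restriction} $R_{\Sigma'}\to R_\Sigma$ substitutes $x_{\sigma+j}=x_\sigma^{p^j}$, where $\sigma$ is the last element of $\Sigma$ before $\sigma+j\in\Sigma'\setminus\Sigma$. It does not increase the size, it is injective on polynomials of size at most $1$, and it commutes with $\nabla_\sigma$ for $\sigma\in\Sigma$. The preimage of $I_\Sigma$ is $I_{\Sigma'}$.

For an integer $\sigma$ whose class is in $\Sigma$, let $\xi_\sigma$ be the point given by $x_\tau=\xi^{p^\tau}$, where the elements $\tau$ of $\Sigma$ are represented in $[\sigma,\sigma+h)$. A polynomial of size at most $c$ restricts to a polynomial in $x_\sigma$ of degree less than $q/(4s)$. So (5.ii) and B\'ezout's theorem give, for every such $\sigma$,
\begin{equation}\label{gen}
G\in I_\Sigma\iff G(\xi_\sigma)=0\qquad\text{whenever }\|G\|\le c .
\end{equation}

\begin{lem}\label{dim}
Let $|\Sigma|\le k_0$. Then $I_\Sigma$ contains nonzero polynomials of size at most $c/8$. If $G\in I_\Sigma$ divides all of them, then $G$ is irreducible, no nonzero partial derivative of $G$ lies in $I_\Sigma$, and $\|G\|\le\beta^{|\Sigma|}\delta\le\gamma$.
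\end{lem}
\begin{proof}
Put $m_\sigma=\lfloor c(b_\sigma-1)/8\rfloor$. The polynomials of size at most $c/8$ form a space of dimension
\[
\Delta=\prod_\sigma\binom{m_\sigma+2}{2}\ge\frac{q^2}{\beta^{|\Sigma|}}>dq,
\]
and $I_\Sigma$ has codimension at most $dq$. This proves the first claim. The multiples of $G$ have codimension at least $\Delta\deg_\sigma G/(m_\sigma+1)$ in this space. If $\deg_\sigma G\ge1$, then $m_\sigma\ge1$ and $m_\sigma+1\le b_\sigma-1$. The bound on $\|G\|$ follows. The other claims follow from \eqref{gen} and a comparison of degrees.
\end{proof}

\begin{defn}
A set $\Sigma$ with $|\Sigma|\le k_0$ is \emph{good} if some $G_\Sigma\in I_\Sigma$ divides all elements of $I_\Sigma$ of size at most $c_{|\Sigma|}$, and $\nabla_\sigma G_\Sigma\ne0$ for all $\sigma\in\Sigma$.
\end{defn}

The set $\{0\}$ is good, with $G_{\{0\}}=F$. If $\Sigma$ is good, so is $\Sigma+j$: take $G_\Sigma^{(p^j)}$ and rename the variables. In a good set every $b_\sigma$ exceeds $1/\gamma$, so $q>(2s)^{k_0|\Sigma|}$. Since also $|\Sigma|\le h$, we obtain
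\begin{equation}\label{small}
|\Sigma|\le\lambda<k_0\qquad\text{for every good set }\Sigma .
\end{equation}

Let $\Sigma$ be good, let $\Sigma\subset\Sigma'$, and let $G\in I_{\Sigma'}$ have size at most $c_{|\Sigma|}$. The restriction of $G$ has the form $UG_\Sigma$. By \eqref{gen}, for $\sigma\in\Sigma$ we have $\nabla_\sigma G\in I_{\Sigma'}$ if and only if $U\in I_\Sigma$. Therefore
\begin{equation}\label{all}
\nabla_\sigma G\in I_{\Sigma'}\ \text{ holds for all $\sigma\in\Sigma$ or for none.}
\end{equation}

The next lemma is our means of enlarging a good set.

\begin{lem}\label{extend}
Let $\Sigma$ be good, $k=|\Sigma|$, $\tau\notin\Sigma$ and $\Sigma'=\Sigma\cup\{\tau\}$. Suppose that, for $G\in I_{\Sigma'}$ of size at most $c_k$,
\begin{equation}\label{link}
\nabla_\tau G\in I_{\Sigma'}\ \Longrightarrow\ \nabla_\sigma G\in I_{\Sigma'}\text{ for all }\sigma\in\Sigma .
\end{equation}
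Then some $G\in I_{\Sigma'}$ with $\nabla_\tau G\ne0$ divides all elements of $I_{\Sigma'}$ of size at most $c_k-2\gamma$.
\end{lem}
\begin{proof}
Write $I=I_{\Sigma'}$. By \eqref{small}, Lemma \ref{dim} applies to $\Sigma'$. Let $G$ have least total degree among the nonzero elements of $I$ of size at most $c/8$. It is irreducible by \eqref{gen}. So it has a nonzero partial derivative, which is not in $I$. By \eqref{link}, $\partial G\notin I$ for one of the two partial derivatives $\partial$ with respect to $x_\tau$.

Let $Z$ be defined by $G_\Sigma=0$ and by the substitution for $x_\tau$ used in the restriction to $\Sigma$. It is irreducible of codimension $3$, and its ideal lies in $I$. As $\Sigma$ is good, every element of $I$ of size at most $c_k$ vanishes on $Z$.

Suppose that $G'\in I$ has size at most $c_k-2\|G\|$ and is not divisible by $G$. By Lemma \ref{trans}, there is $G''$ of size at most $\|G\|+\|G'\|$, vanishing on $Z$, such that $dG$ and $dG''$ are independent at the generic point of $Z$. Put
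\[
W=\partial G\cdot G''-\partial G''\cdot G .
\]
Then $W\in I$, $\|W\|\le c_k$, and $dW$ does not vanish identically on $Z$.

The restrictions of $G$ and $G''$ to $\{\tau\}$ are multiples of $F^{(p^\tau)}$. Hence $\nabla_\tau G$ and $\nabla_\tau G''$ are proportional at $\xi_\tau$, and $\nabla_\tau W\in I$. By \eqref{link}, all partial derivatives of $W$ lie in $I$. So they vanish on $Z$, a contradiction.

Thus $G$ divides all elements of $I$ of size at most $c_k-2\|G\|$. This number is at least $c/4$, so $\|G\|\le\gamma$ by Lemma \ref{dim}.
\end{proof}

\begin{lem}\label{group}
There is a good subgroup $\Sigma$ of $\Z/h\Z$ such that no set $\Sigma\cup\{\tau\}$ with $\tau\notin\Sigma$ is good.
\end{lem}
\begin{proof}
Take a longest sequence $0=\sigma_1,\dots,\sigma_k$ of distinct elements such that every $\Sigma_i=\{\sigma_1,\dots,\sigma_i\}$ is good, and put $\Sigma=\Sigma_k$. We must show that $\Sigma+\sigma\subset\Sigma$ for $\sigma\in\Sigma$. If not, let $i\ge2$ be least with $\tau=\sigma_i+\sigma\notin\Sigma$, and put $\Sigma'=\Sigma\cup\{\tau\}$.

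The good sets $\Sigma$ and $\Sigma_i+\sigma$ intersect, have at most $k$ elements each, and cover $\Sigma'$. By \eqref{all}, for $G\in I_{\Sigma'}$ of size at most $c_k$, either all $k+1$ gradients of $G$ lie in $I_{\Sigma'}$ or none does. Lemmas \ref{extend} and \ref{dim} now show that $\Sigma'$ is good, a contradiction.
\end{proof}

Fix such a subgroup $\Sigma$. Put $n=|\Sigma|$, $r=q^{1/n}$ and $T=G_\Sigma$. Let $V$ be the hypersurface $T=0$ and $L=\kk(V)$. Let $y$ stand for the $x_\sigma$ with $\sigma\ne0$, and put $E=\kk(y)$.

\begin{lem}\label{ruled}
Over $\overline E$, the polynomial $T(w,y)$ is a product of distinct irreducible factors of degree $s$. Moreover, $H$ divides $T(w,\xi^r,\dots,\xi^{r^{n-1}})$.
\end{lem}
\begin{proof}
\emph{Step 1: we extend the osculating curve to $V$.} Since $\nabla_0T\notin I_\Sigma$ and $F_v\neq0$, the derivative $T_v=\partial T/\partial v_0$ is nonzero at $\xi_0$. So the local ring $\mathcal O$ of $V$ at $\xi_0$ is regular, and it is preserved by the Hasse derivatives of $L/E$ with respect to $u_0$. Because $\xi(t)^r\equiv\xi^r \pmod{t^r}$, evaluation at $\xi_0$ commutes with $D^{(j)}$ for $j<r$.

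Form the determinant \eqref{det} with $x_0$ in place of $\xi$, and clear the powers of $T_v$ from the denominators. Since $\epsilon_{M-1}\le s^2$, Lemma \ref{hasse} gives a polynomial $\hh(w)$ whose coefficients have size at most $\kappa\gamma$. We have $\hh(x_0)=0$ in $L$. At $\xi_0$, the polynomial $\hh$ specializes to a nonzero multiple of $H$. Hence it is absolutely irreducible of degree $s$.

Let $z,z'$ be coefficients of $\hh$, with $z(\xi_0)\ne0$, and let $0<j<J:=1/(\kappa\gamma)$. By Lemma \ref{hasse}, the element
\[
T_v^{2j}\bigl(zD^{(j)}z'-z'D^{(j)}z\bigr)
\]
is represented by a polynomial of size at most $c/2$. It vanishes at $\xi_0$ by (5.iii), since $J\le\min\{r,\rho_0\}$. So it is divisible by $T$, and $D^{(j)}(z'/z)=0$ in $L$ for $0<j<J$.

We divide $\hh$ by $z$. For a power $\rho$ of $p$, put $L_\rho=E\cdot L^\rho$. This field consists of the elements killed by the $D^{(j)}$ with $j<\rho$ a power of $p$. Thus $\hh\in L_\rho[w]$ for some $\rho\ge J$.

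Suppose that this holds for every $\rho$. Then the coefficients of $\hh$ are algebraic over $E$, and so $\hh$ divides $T(w,y)$. The factors of $T(w,y)$ are conjugate over $E$, and they are simple because $T_v\ne0$. This gives the first claim. The second follows from Gauss's lemma over $\mathcal O$, on evaluating at $\xi_0$.

It remains to exclude the existence of a largest $\rho$ with $\hh\in L_\rho[w]$. We show that it would allow us to enlarge $\Sigma$.

\smallskip
\emph{Step 2: a new exponent.} The point $x_0$ has degree $\rho$ over $L_\rho$. By B\'ezout's theorem, $\hh$ divides every polynomial over $L_\rho$ of degree less than $\rho/s$ that vanishes at $x_0$. It does not divide $T(w,y)$, for then its coefficients would be separably algebraic over $E$ and would lie in $L_{p\rho}$. Hence $\rho\le s\deg_0T<r$. Write $\rho=p^\tau$ and $\Sigma'=\Sigma\cup\{\tau\}$.

We verify \eqref{link}. Let $G\in I_{\Sigma'}$ have size at most $c_n$. As $\Sigma$ is good, $G(x_0,x_0^\rho,y)=0$ in $L$. Since $\deg_0G<\rho/s$,
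\[
G(w,x_0^\rho,y)=\hh(w)B(w),\qquad B\in L_\rho[w].
\]
Let $\partial$ be an $E$-derivation of $L_\rho$ with kernel $L_{p\rho}$. Applying it to the coefficients gives
\[
\nabla_\tau G(w,x_0^\rho,y)\cdot\partial(x_0^\rho)=\partial\hh\cdot B+\hh\cdot\partial B .
\]
If $\nabla_\tau G\in I_{\Sigma'}$, the left side is divisible by $\hh$, for the same reason as $G(w,x_0^\rho,y)$. By the maximality of $\rho$, the polynomial $\partial\hh$ is nonzero, and it is coprime to $\hh$. So $\hh$ divides $B$, and $\nabla_0G(x_0,x_0^\rho,y)=0$. Thus $\nabla_0G\in I_{\Sigma'}$, and \eqref{all} gives \eqref{link}.

\smallskip
\emph{Step 3: removal of $p$-th powers.} Let $G$ now be the polynomial given by Lemma \ref{extend}; its size is at most $\gamma$. Let $Q\le\rho$ be the largest power of $p$ such that $G$ is a polynomial in $x_\tau$ and the $x_\sigma^Q$, $\sigma\in\Sigma$. The restriction of $G$ to $\{0\}$ is a nonzero $Q$-th power divisible by $F$. So $Qd\le\gamma q$, and $Q\le\gamma/\delta<J\le\rho$ by (5.i).

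Write $\rho/Q=p^{\tau'}$ and $\Sigma''=\Sigma\cup\{\tau'\}$. Embed $R_{\Sigma'}$ in $R_{\Sigma''}$ by $x_\tau=x_{\tau'}^Q$. Then $G=\widetilde G^Q$, where $\widetilde G\in I_{\Sigma''}$ has size at most $2\gamma$. We have $\nabla_{\tau'}\widetilde G\ne0$, and $\nabla_\sigma\widetilde G\ne0$ for some $\sigma\in\Sigma$ by the choice of $Q$.

Let $G'\in I_{\Sigma''}$ have size at most $c_{n+1}$, and expand
\[
\widetilde G^{Q-1}G'=\sum_{0\le i,j<Q}A_{ij}\,u_{\tau'}^iv_{\tau'}^j,\qquad A_{ij}\in R_{\Sigma'}.
\]
With the numbers $b_\sigma$ of $\Sigma'$, we have $\deg_\sigma A_{ij}\le(\gamma+c_{n+1})(b_\sigma-1)$ for $\sigma\in\Sigma$. For $\sigma=\tau$ the same bound holds after adding $1$, and $1\le\deg_\tau G\le\gamma(b_\tau-1)$. Hence $\|A_{ij}\|\le c_n-2\gamma$.

Restrict the expansion to $\{\tau'\}$. The $A_{ij}$ become polynomials in $x_{\tau'}^Q$, and the left side becomes a multiple of the $Q$-th power of $F^{(p^{\tau'})}$. By the uniqueness of such expansions, so does each $A_{ij}$. Thus $A_{ij}\in I_{\Sigma'}$, and $G$ divides $A_{ij}$. It follows that $\widetilde G$ divides $G'$. By Lemma \ref{dim} and \eqref{all}, the set $\Sigma''$ is good. This contradicts Lemma \ref{group}.
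\end{proof}

\section{The degree of the Hermitian form}

We now index the pairs of variables by $\Z/n\Z$, and we rename the points $\xi_{jh/n}$ as $\xi_j$. Since $d>s$, Lemma \ref{ruled} shows that $n\ge2$. The polynomial $G_\Sigma$ is unique up to a scalar, and $\Sigma+h/n=\Sigma$. So the two sides of \eqref{herm} are proportional, and after scaling $T$ they are equal. Iterating \eqref{herm} shows that $T$ is defined over $\fq$ and has the same degree $a$ in every $x_j$.

\begin{lem}\label{degree}
We have $a\le s^{2n-1}$.
\end{lem}
\begin{proof}
For nonempty $\Lambda\subset\Z/n\Z$, let $E_\Lambda$ be the algebraic closure in $L$ of $\kk(x_j:j\notin\Lambda)$. In $T$, replace $x_\Lambda=(x_j)_{j\in\Lambda}$ by indeterminates $w_\Lambda$. The resulting hypersurface has $x_\Lambda$ as a nonsingular $L$-rational point. Let $T_\Lambda(w_\Lambda)$ define its geometric component through $x_\Lambda$, scaled to have a coefficient $1$. Then $T_\Lambda$ is defined over $L$, hence over $E_\Lambda$, and $x_\Lambda$ is a generic point of $T_\Lambda=0$ over $E_\Lambda$. For $\Lambda=\{j\}$ we write $E_j$ and $T_j$. By Lemma \ref{ruled} and \eqref{herm}, each $T_j$ has degree $s$.

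Let $0\in\Lambda$ and $j\notin\Lambda$. We claim that
\begin{equation}\label{step}
\deg_0T_{\Lambda\cup\{j\}}\le s^2\deg_0T_\Lambda\quad\text{if $T_j$ is not defined over $E_\Lambda$.}
\end{equation}
Put $E'=E_{\Lambda\cup\{j\}}$ and $e=[E_\Lambda:E'(x_j)]$. The polynomial $T_{\Lambda\cup\{j\}}(w_\Lambda,x_j)$ is irreducible over $E'(x_j)$, and is a product of at most $e$ conjugates of $T_\Lambda$. So it suffices to prove $e\le s^2$.

The extension $L/E'$ is regular, so $E_\Lambda$ is the function field of a geometrically integral surface over $E'$. Take a smooth projective model $S$ over $\overline{E'}$ on which $x_j$ defines a morphism $\pi:S\to\mathbb P^2$, of degree $e$. The field $L$ is the function field of the curve $T_j=0$ over $E_j$. Hence the inclusion $E_\Lambda\subset L$ lifts this curve birationally to an irreducible curve $Y$ on $S_{\overline L}$. It passes through the generic point of $S$, and $Y\cdot\pi^*\mathcal O(1)=s$.

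Some coefficient of $T_j$ is transcendental over $E_\Lambda$. So an automorphism of $\overline L$ over $\overline{E_\Lambda}$ carries $Y$ to a different curve through the same point. The two curves are numerically equivalent, being conjugate over $\overline{E'}$. Therefore $Y^2\ge1$. The Hodge index theorem gives $eY^2\le s^2$, which proves \eqref{step}.

Start from $\{0\}$ and apply \eqref{step} as long as possible. We reach a set $\Lambda$ with $\deg_0T_\Lambda\le s^{2|\Lambda|-1}$ such that $T_j$ is defined over $E_\Lambda$ for every $j\notin\Lambda$. It remains to show that $\Lambda=\Z/n\Z$.

We first show that $T_\Lambda$ is defined over every $E_j$. This is clear for $j\in\Lambda$. For $j\notin\Lambda$, let $z$ be a generic point of $T_j=0$ over $\overline L$, and let $\varphi:L\to E_j(z)$ be the $E_j$-isomorphism with $\varphi(x_j)=z$. Since $T_j$ is defined over $E_\Lambda$, the point $x_\Lambda$ remains generic on $T_\Lambda=0$ over $E_\Lambda(z)$. Hence $T_\Lambda$ still divides $T$ after $x_j$ is replaced by $z$. This means that $\varphi(T_\Lambda)=T_\Lambda$. So the coefficients of $T_\Lambda$ lie in $L\cap E_j(z)=E_j$.

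Let $V^\circ\subset V$ be the open set where no $\nabla_jT$ vanishes. By Gauss's lemma in its local rings, the coefficients of $T_\Lambda$ define a morphism $f$ from $V^\circ$ to a projective space. It is defined over $\fq$, because $T$ is. These coefficients are killed by all Hasse derivatives of $L/E_j$ of positive order. So $f$ is constant on every irreducible curve in $V^\circ$ along which only $x_j$ varies.

The points $\xi_j$ lie in $V^\circ$ by \eqref{gen}. Now $\xi_0$ and $\xi_1$ differ only in $x_0$, where they take the values $\xi$ and $\xi^q$. Both values lie on $H=0$, so Lemma \ref{ruled} gives $f(\xi_0)=f(\xi_1)$. By \eqref{herm}, the curve $H^{(r^j)}=0$ joins $\xi_j$ to $\xi_{j+1}$ in the same way. Therefore
\[
f(\xi_0)=f(\xi_1)=\dots=f(\xi_n)=f(\xi_0)^q .
\]
Thus $f(\xi_0)$ represents a nonzero polynomial over $\fq$ in the variables $x_\Lambda$. It vanishes at $\xi_0$ and has size at most $\|T\|$, so it is divisible by $T$. As $T$ involves every $x_j$, we conclude that $\Lambda=\Z/n\Z$.
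\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemmas \ref{ruled} and \ref{degree}, the homogenization of $T$ is an $s$-ruled Hermitian form of degree $a\le s^{2n-1}$. As $T(\xi_0)=0$, the curve $\xx$ is a component of $\xx_T$, which gives the upper bound for $d$. Since $\nabla_0T\notin I_\Sigma$, some rational point of $\xx$ is nonsingular on $\xx_T$. We have $n\le\lambda$ by \eqref{small}. The lower bound for $d$ follows from $1/r\le\|T\|\le\beta^n\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{reduce} and \ref{suff} with Theorem \ref{structure}, noting that $r\ge p>M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{many}]
The hypothesis forces $\lambda(m)\ge1$. By Proposition \ref{conv}, $\xx$ has level $s\le4m$. Since $(2s)^{\lambda(s)}\le(2m)^{3\lambda(m)}$, Theorem \ref{structure} applies.
\end{proof}

\section{The range of degrees}

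The following curves show that Theorem \ref{main} is false with $C=1/3$, for every $s\ge2$ and for arbitrarily large values of $q/d$.

\begin{thm}\label{sharp}
Let $s\ge2$, let $h$ be an odd prime, and let $p>s^{3h}$ be a prime with $p\equiv-s\pmod{s^h+1}$. Put $q=p^h$, $Q=q/p$, and
\[
i=\frac{sQ+1}{s^h+1},\qquad j=\frac{p+s}{s^h+1}.
\]
Then the curve
\[
\xx:\ (u+v^p)^i=(u^Q+v)^j
\]
is geometrically irreducible, of degree
\[
d=\frac{sq+p}{s^h+1}<\frac q{s^{h-1}}\le\frac{q}{(2s)^{\lambda/3}}.
\]
It is classical with respect to $\D_{s-1}$ and $\fq$-Frobenius nonclassical with respect to $\D_s$, but it does not satisfy condition (2) of Theorem \ref{main}.
\end{thm}
\begin{proof}
We have $sQ+1\equiv s^h+1\pmod{p+s}$. So $i>j$ are coprime integers, and both are prime to $p$. The degree is $pi$, because $pi>Qj$. The stated inequalities follow, since $h\ge3$ and $\lambda\le h$.

Put $y=u+v^p$ and $z=u^Q+v$. The map $(u,v)\mapsto(y,z)$ is finite and \'etale, with $v^q-v=y^Q-z$. The curve $\xx$ is the preimage of the rational curve $y=t^j$, $z=t^i$. So it suffices to show that $v^q-v=t^{Qj}-t^i$ is irreducible over $\kk(t)$. For $\alpha\in\fq^*$, the element $\alpha(t^{Qj}-t^i)$ is Artin--Schreier equivalent to $\alpha^{1/Q}t^j-\alpha t^i$, whose pole order is prime to $p$. Thus none of the Artin--Schreier quotients of degree $p$ splits, and $\xx$ is irreducible.

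On $\xx$ we have $y^{sQ+1}=z^{p+s}$. Hence $\theta=y/z^s=z^p/y^{sQ}$ lies in $K^p$. The polynomial
\[
A(w)=w_1+v^p-\theta\,(w_2+u^Q)^s\in K^p[w]
\]
is absolutely irreducible of degree $s$. It satisfies $A(\xi)=y-\theta z^s=0$ and $A(\xi^q)=z^p-\theta y^{sQ}=0$, and its contact is at least $p>s^2$. By B\'ezout's theorem, $A=0$ is the $s$-osculating curve, and every polynomial of smaller degree has contact less than $p$. So $\xx$ has level $s$ and is classical with respect to $\D_{s-1}$.

The only proper subfield of $\fq$ is $\F_p$. Condition (2) would therefore give $d\le s^{2h-1}(q-1)/(p-1)<q/s^{h+1}$, which is false.
\end{proof}

\begin{rem}
By Linnik's theorem \cite[Theorem 18.1]{IK}, the least prime in a reduced residue class is bounded by an absolute power of the modulus. Applying this to the class of $-s$ modulo $(s^h+1)^4$, we find for every $s$ and $h$ a prime $p$ as in Theorem \ref{sharp} with $\log p=O(h\log s)$. Then $h$ and $\sqrt{\log q/\log 2s}$ have the same order of magnitude. So neither term in the definition of $\lambda$ can be replaced by one of smaller order. In particular, for fixed $s\ge2$, Theorem \ref{main} holds up to degree $q\exp(-C_s\sqrt{\log q})$, and for infinitely many $q$ it fails below degree $q\exp(-C_s'\sqrt{\log q})$, where $C_s'>0$. By Proposition \ref{count}, these curves have $(1+o(1))dq/s$ rational points as $h\to\infty$. Hence the range in Corollary \ref{many} is optimal in the same sense for $m\ge3$; one takes $s=2$ and a higher power of $2^h+1$ as the modulus.
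\end{rem}

\appendix
\section{Transversal equations of small degree}

The proof below uses the Frobenius roots with which Blickle, Musta\c t\u a and Smith bound the degrees of generators of test ideals \cite[Proposition 3.2]{BMS}.

\begin{lem}\label{trans}
Let $R$ be a polynomial ring over $\kk$ in several groups of variables, and let $\mathfrak p$ be a prime ideal of height $3$. Let $G\in\mathfrak p$ be irreducible, with $dG\ne0$ modulo $\mathfrak p$, and let $G'\in\mathfrak p$ be a polynomial not divisible by $G$. Then there is $G''\in\mathfrak p$, of degree at most $\deg G+\deg G'$ in each group, such that $dG$ and $dG''$ are linearly independent modulo $\mathfrak p$.
\end{lem}
\begin{proof}
Choose $t_1,t_2\in\mathfrak p$ so that $G,t_1,t_2$ generate the maximal ideal $\mathfrak m$ of $R_{\mathfrak p}$. Put $\mathfrak a=(G)+(t_1,t_2)^2$. Since $\kk$ is perfect, elements that are independent in $\mathfrak m/\mathfrak m^2$ have independent differentials. So we need $G''\in\mathfrak m\setminus\mathfrak a$ of the stated degree.

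Let $\mu$ be the order of $G'$ in the regular local ring $R_{\mathfrak p}/(G)$. If $\mu=1$, take $G''=G'$. Otherwise, let $Q$ be a power of $p$ and write $2Q-1=i\mu+j$ with $0\le j<\mu$. Then $i<Q$. Expand
\[
f=G^{Q-1}(G')^it_1^j=\sum_\alpha A_\alpha^Q\,x^\alpha,\qquad A_\alpha\in R,
\]
over the monomials $x^\alpha$ with all exponents less than $Q$. In each group of variables $\deg A_\alpha\le(\deg f)/Q$. Hence $\deg A_\alpha\le\deg G+\deg G'$ for large $Q$.

The $x^\alpha$ form a basis of $R_{\mathfrak p}$ over its $Q$-th powers. So an ideal $\mathfrak b$ of $R_{\mathfrak p}$ contains all $A_\alpha$ if and only if $f$ lies in the ideal $\mathfrak b^{[Q]}$ generated by the $Q$-th powers of its elements.

Modulo $G$, the element $(G')^it_1^j$ has order exactly $2Q-1$. Since $(t_1,t_2)^{2Q-1}\subset(t_1^Q,t_2^Q)$, we have $f\in\mathfrak m^{[Q]}$. On the other hand, $\mathfrak a^{[Q]}\subset(G^Q)+(t_1,t_2)^{2Q}$, and $G$ is not a zero divisor modulo $(t_1,t_2)^{2Q}$. So $f\notin\mathfrak a^{[Q]}$. Hence some $A_\alpha$ lies in $\mathfrak m\setminus\mathfrak a$.
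\end{proof}

\end{document}
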